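\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\wcat}{wcat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\wsecat}{wsecat}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\wTC}{wTC}
\DeclareMathOperator{\Sq}{Sq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\join}{\circledast}

\begin{document}

\title{Counterexamples to the Ganea conjecture for topological complexity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We disprove the Ganea conjecture for topological complexity in the remaining case of odd dimensional spheres. In fact, we construct a finite complex $X$ such that $\TC(X\times S^n)=\TC(X)$ for every $n\geq 1$. We also give two variants of the sufficient condition of Garc\'{\i}a-Calcines and Vandembroucq, each with one hypothesis fewer, and show that the dimension bounds involved are optimal.
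\end{abstract}

\section*{Introduction}

Farber's topological complexity $\TC(X)$ \cite{Far} is the sectional category of the fibration $\pi_X$ which sends a path in $X$ to its pair of end points. The same construction, applied to the fibration $\rho_X$ of paths issuing from the base point, gives the Lusternik--Schnirelmann category $\cat(X)$. Both invariants are subadditive on products.

Ganea \cite{Ganea} asked whether $\cat(X\times S^n)=\cat(X)+1$ for all finite complexes $X$. Iwase \cite{Iwase} answered in the negative by means of Hopf invariants which vanish after suspension. The $\TC$-Ganea conjecture is the corresponding assertion that
$$\TC(X\times S^n)=\TC(X)+\TC(S^n),$$
where $\TC(S^n)$ is $1$ for $n$ odd and $2$ for $n$ even. It was raised in \cite{JMP}, and positive rational results can be found there and in \cite{Car}. Gonz\'alez, Grant and Vandembroucq \cite{GGV} found a complex with $\TC(X\times S^n)=\TC(X)+1$ for all even $n$, and asked whether $\TC(X\times S^n)=\TC(X)$ can occur for $n$ odd. To our knowledge this has remained open. Garc\'{\i}a-Calcines and Vandembroucq \cite[Theorem 11]{GCV} proved that it cannot occur if $X$ is $(p-1)$-connected, $k=\TC(X)\geq 2$, and
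\begin{equation}\label{hyp}
\wTC(X)=k\qquad\mbox{and}\qquad \dim X\leq pk-1,
\end{equation}
where $\wTC$ is the weak topological complexity.

In this paper we show that the conjecture is false for every sphere. Theorem \ref{odd} provides finite complexes of arbitrarily high connectivity with $\TC(X\times S^n)=\TC(X)=5$ for all odd $n$. Our main result, Theorem \ref{all}, provides a single finite complex such that
$$\TC(X\times S^n)=\TC(X)\qquad\mbox{for all } n\geq 1.$$
For $n$ even, the conjectured value is thus missed by two. We then examine the two hypotheses in (\ref{hyp}). The first is unnecessary as soon as $\dim X\leq pk-2$ (Theorem \ref{range}), and the second is unnecessary for $n=1$ (Theorem \ref{circle}). For $p=1$ these ranges are optimal: Theorem \ref{sharp} gives counterexamples with $\dim X=k-1$, and counterexamples with $\dim X=\wTC(X)=k$. For every odd $p$ it gives counterexamples whose dimension exceeds $pk$ by at most a constant depending only on $p$.

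The examples combine Iwase's idea with the fact that $\TC(Y\vee Z)$ is often equal to $\cat(Y\times Z)$ \cite{Dr,DS}. Wedges, and Hopf invariants of order two, were already used for even spheres in \cite{GGV}. Multiplying by $Z$ suspends the Hopf invariant of $Y$, so we need invariants which survive many suspensions and die at the next one. A further ingredient is that a torus is the worst possible factor in a product (Proposition \ref{torus}). This reduces all odd spheres to the circle. A different way of deducing one failure of Ganea's condition from another is given in \cite{ISS}.

Section 1 sets up the form of the theory of Hopf invariants that we need. Section 2 contains lower and upper bounds for products, including the two positive results. The counterexamples are constructed in Section 3.

\section{Preliminaries}

We work with compactly generated spaces. A \emph{complex} is a finite pointed CW-complex, connected unless it is only used as the base of a cone. All invariants are normalized so as to vanish on a point. Paths are Moore paths, so that constant paths of length zero are strict units; we parametrize them by $[0,1]$ when evaluating. We write $T^l$ for the $l$-torus and $\join$ for the join. Thus $h\join h'\simeq\Sigma(h\wedge h')$ and $h\join\id_{S^{n-1}}\simeq\Sigma^nh$. For background we refer to \cite{CLOT,Sch}.

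\subsection{Weak sectional category and wedges}

Let $\xi$ be a fibration over $B$ and let $j:B\to C_\xi$ be the map to its homotopy cofibre. By \cite{Weaksecat}, $\wsecat(\xi)<k$ if and only if the map $B\to C_\xi^{\wedge k}$, $b\mapsto j(b)\wedge\dots\wedge j(b)$, is null-homotopic. One has $\wsecat(\xi)\leq\secat(\xi)$, $\wcat(X)=\wsecat(\rho_X)$ and $\wTC(X)=\wsecat(\pi_X)$.

Call a map $q$ \emph{faithful} if $f\simeq *$ whenever $fq\simeq *$. Composites of faithful maps are faithful. By the Puppe sequence, if the connecting map $B/K\to\Sigma K$ of a pair is null-homotopic, then $B\to B/K$ is faithful, and so is its smash product with any complex. This applies to $B\times B'\to B\wedge B'$.

The next lemma is the argument used for wedges in \cite{Dr}.

\begin{lem}\label{retract}
Let $r_i:X\to Y_i$, $i=1,2$, be retractions onto subcomplexes such that $r_1(Y_2)=r_2(Y_1)=*$. Then $\TC(X)\geq\cat(Y_1\times Y_2)$.
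\end{lem}

\begin{proof}
Applying $r_1$ and $r_2$ to a path from $y_1\in Y_1$ to $y_2\in Y_2$ gives paths joining $y_1$ and $y_2$ to the base point. So an open subset of $Y_1\times Y_2$ over which $\pi_X$ has a section is contractible in $Y_1\times Y_2$.
\end{proof}

\subsection{Hopf invariants}

The material of this subsection is a version of the theory of \cite{BH,Iwase,GGV} which keeps track of the sections themselves. This will allow us to glue them.

Let $J_l=J_l(\xi)\to B$ be the fibrewise join of $l+1$ copies of $\xi$, with points $\sum_{i=0}^l t_ie_i$. We regard $J_l$ as the subspace $t_{l+1}=0$ of $J_{l+1}$; on fibres this inclusion is null-homotopic. An \emph{$l$-section} of $\xi$ is a section of $J_l$. One exists if and only if $\secat(\xi)\leq l$. If the fibre of $\xi$ is $(p-2)$-connected, that of $J_l$ is $((l+1)p-2)$-connected. An $l$-section of a path fibration is \emph{based} if its value at the base point is the constant path, with $t_0=1$.

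Let $\chi:D\to B$ be a map from a contractible complex and let $A\subset D$ be a subcomplex. The total space $\chi^*J_l$ is equivalent to the fibre of $J_l$, and homotopy lifting gives:
\begin{enumerate}
\item[(E)] A map $D\to\chi^*J_l$ which is a section over $A$ is homotopic rel $A$ to a section. In particular, an $l$-section over $A$ extends over $D$ if it is null-homotopic as a map into $\chi^*J_l$, and it always extends as an $(l+1)$-section.
\end{enumerate}

For fibrations $\xi$, $\xi'$ over $B$, $B'$ there are shuffle maps over $B\times B'$
$$\mu:J_l(\xi)\times J_{l'}(\xi')\to J_{l+l'}(\xi\times\xi'),$$
compatible with the inclusions. Given $\sum t_ie_i$ and $\sum t'_je'_j$, cut $[0,1]$ into consecutive intervals $I_i$ of lengths $t_i$, and into consecutive intervals $I'_j$ of lengths $t'_j$. Then put $(e_i,e'_j)$ in position $i+j$, with weight the length of $I_i\cap I'_j$. The pairs $(i,j)$ of positive weight form a chain, so no position is used twice. If $t'_0=1$, the result is $\sum t_i(e_i,e'_0)$, and similarly if $t_0=1$.

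\begin{defin}
Let $B=K\cup CA$ be a mapping cone with characteristic map $\chi:CA\to B$, and let $h:A\to S$ be a map of complexes. A $c$-section over $B$ has \emph{type $h$} if it is a $(c-1)$-section over $K$ and the induced map of pairs $(CA,A)\to(\chi^*J_c,\chi^*J_{c-1})$ factors, up to a homotopy of pairs, through $Ch:(CA,A)\to(CS,S)$.
\end{defin}

Maps of fibrations over $B$ preserve types. Any $c$-section which is a $(c-1)$-section over $K$ has type $\id_A$.

\begin{lem}\label{types}
Let $B=K\cup CA$ and $B'=K'\cup CA'$.
\begin{enumerate}
\item[(a)] Let $s$ be a $(c-1)$-section over $K$. If the induced map $A\to\chi^*J_{c-1}$ factors up to homotopy through $h:A\to S$, then $s$ extends to a $c$-section of type $h$.
\item[(b)] If $s$ is a $c$-section of type $h$ over $B$ and $s'$ is a $c'$-section of type $h'$ over $B'$, then $\mu(s,s')$ is a $(c+c')$-section of type $h\join h'$ over
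$$B\times B'=(K\times B'\cup B\times K')\cup C(A\join A').$$
\item[(c)] If $s$ is a $c$-section of type $h$ and $h\simeq *$, then $s|_K$ extends to a $(c-1)$-section over $B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The given map $S\to\chi^*J_{c-1}$ extends to $CS\to\chi^*J_c$. Its composite with $Ch$ is homotopic, as a map of pairs, to one which equals $s$ on $A$, and then to a section by (E).

(b) The product of the pairs $(CA,A)$ and $(CA',A')$ is naturally the pair $(C(A\join A'),A\join A')$. Moreover $\mu$ maps the product of the pairs $(J_c,J_{c-1})$ and $(J_{c'},J_{c'-1})$ to $(J_{c+c'},J_{c+c'-1})$. So we may multiply the two factorizations.

(c) The map $A\to\chi^*J_{c-1}$ is null-homotopic, and (E) applies.
\end{proof}

\subsection{Modified products of spheres}

Let $P$ be a product of $c\geq2$ spheres, of total dimension $m+1\geq3$. Write $P=K\cup_\omega e^{m+1}$, where $K$ is the fat wedge. Recall that $\cat(K)\leq c-1$ and $\Sigma\omega\simeq *$. For a map $h:A\to S^m$ we set
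$$P_h=K\cup_{\omega h}CA.$$
The identity of $K$ and $Ch$ define a map $P_h\to P$. Its composite with the collapse $P\to S^{m+1}$ is $\Sigma h\circ\kappa$, where $\kappa:P_h\to\Sigma A$ collapses $K$. Since $\Sigma(\omega h)\simeq *$, the map $\kappa$ and its smash products with complexes are faithful.

\begin{lem}\label{Ph}
If $h$ is a suspension, then $\rho_{P_h}$ has a based $c$-section of type $h$.
\end{lem}

\begin{proof}
Put $Y=P_h$ and $J=J_{c-1}(\rho_Y)$, with fibre $i:F\to J$. Choose a based section $s$ of $J$ over $K$. As $c\geq 2$, the evaluation $\Sigma\Omega Y\to Y$ lifts to a map $\epsilon:\Sigma\Omega Y\simeq J_1(\rho_Y)\to J$. Hence $[\Sigma A,J]\to[\Sigma A,Y]$ is onto, and the homomorphism $i_*:[A,F]\to[A,J]$ is injective.

Let $\omega^\flat:S^{m-1}\to\Omega Y$ be adjoint to $\omega$. Both $s\omega$ and $\epsilon\circ\Sigma\omega^\flat$ lift $\omega$, so $s\omega=\epsilon\circ\Sigma\omega^\flat+i\delta$ for some $\delta\in\pi_m(F)$. Composing with $h=\Sigma h_0$ gives
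$$s\omega h=\epsilon\circ\Sigma(\omega^\flat h_0)+i\delta h=i\delta h,$$
because $\omega h\simeq *$ in $Y$. By injectivity of $i_*$, the map $A\to\chi^*J\simeq F$ induced by $s$ is homotopic to $\delta h$. Now apply Lemma \ref{types}(a).
\end{proof}

\section{Product formulas}

\subsection{Lower bounds}

Restricting $\pi_{S^n}$ to $*\times S^n$ shows that $\TC(X\times S^n)\geq\secat(\pi_X\times\rho_{S^n})$. We first remove the dimension hypothesis from (\ref{hyp}) when $n=1$.

\begin{thm}\label{circle}
For every fibration $\xi$ over a complex $B$ we have
$$\secat(\xi\times\rho_{S^1})\geq\wsecat(\xi)+1.$$
In particular, $\cat(X\times S^1)\geq\wcat(X)+1$ and $\TC(X\times S^1)\geq\wTC(X)+1$ for every complex $X$.
\end{thm}

\begin{proof}
Let $k=\secat(\xi\times\rho_{S^1})$, which is at least $1$. Cover $B\times S^1$ by compact sets $L_0,\dots,L_k$, each having a neighbourhood over which $\xi\times\rho_{S^1}$ has a section. The map $j\circ\mathrm{pr}_B:B\times S^1\to C_\xi$ is null-homotopic on a neighbourhood of $L_i$, so it is homotopic to a map $f_i$ with $f_i(L_i)=*$. Let $f:B\times\R\to C_\xi^{\wedge k}$ be the pull-back of $x\mapsto f_1(x)\wedge\dots\wedge f_k(x)$. It is trivial over $L_1\cup\dots\cup L_k$.

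The projection $L_0\to S^1$ lifts to $\R$. So the preimage of $L_0$ in $B\times\R$ is the disjoint union of the integer translates $L+n$ of a compact set $L$. Define $g$ to be $f$ on $\bigcup_{n\leq0}(L+n)$ and trivial elsewhere. It is continuous, since the sets $L+n$ and the preimage of $L_1\cup\dots\cup L_k$ form a locally finite closed cover. For $t\ll0$ the map $g(-,t)=f(-,t)$ is homotopic to $b\mapsto j(b)\wedge\dots\wedge j(b)$, and for $t\gg0$ it is trivial. Hence $\wsecat(\xi)<k$.
\end{proof}

Next we remove the hypothesis on $\wTC$. The proof adapts the method used by Vandembroucq \cite{Qcat} for $\cat$. Its last step is the desuspension argument by which $Q\TC=\TC$ is obtained, in the same range, in \cite{FSV}.

\begin{thm}\label{range}
Let $X$ be a $(p-1)$-connected complex, $p\geq1$, with $\TC(X)=k$. If $\dim X\leq pk-2$, then $\TC(X\times S^n)\geq k+1$ for all $n\geq 1$, with equality for $n$ odd.
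\end{thm}

\begin{proof}
Put $B=X\times X$, $J=J_{k-1}(\pi_X)$ and $r=pk-2$. Then $r\geq1$, the fibre $F$ of $J$ is $r$-connected, and $\dim B\leq2r$. Suppose that $\TC(X\times S^n)\leq k$. Then $B\times S^n$ is covered by $k+1$ open sets over which both $\pi_X$ and $\rho_{S^n}$ have sections. Using $k$ of them for $\pi_X$ and the last for $\rho_{S^n}$, we obtain a section of the external join of $J$ and $\rho_{S^n}$.

Let $SJ$ be the fibrewise unreduced suspension of $J$, with points $[x,\lambda]$ and polar sections $\sigma_0$, $\sigma_1$. We take $\sigma_0$ as base point. To a point $(1-t)x+t\gamma$ of the external join, lying over $(b,y)$, associate the path
$$\lambda\longmapsto\big[x,\ \lambda+(1-\lambda)(2t-1)_+\big]\wedge\gamma\big(\lambda+(1-\lambda)(1-2t)_+\big)$$
in $SJ_b\wedge S^n$, where $a_+=\max\{a,0\}$. It does not depend on $\gamma$ if $t=0$, nor on $x$ if $t=1$, and it runs from the base point to $\sigma_1(b)\wedge y$. Thus the pointed map $y\mapsto\sigma_1\wedge y$, from $S^n$ to the space of sections of the fibrewise smash product $SJ\wedge_BS^n$, is freely null-homotopic. It is therefore null-homotopic as a pointed map.

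This gives a section of the fibration $\Lambda\to B$ whose fibre over $b$ consists of the paths in $\Omega^n(SJ_b\wedge S^n)$ from the constant map to $y\mapsto\sigma_1(b)\wedge y$. The fibrewise map $J\to\Lambda$ sending $x$ to $(\lambda,y)\mapsto[x,\lambda]\wedge y$ is equivalent on fibres to $F\to\Omega^{n+1}\Sigma^{n+1}F$, which is a $(2r+1)$-equivalence. So $J$ has a section, contradicting $\TC(X)=k$.
\end{proof}

\begin{cor}
If $X=S^p\cup e^{q+1}$ with $p<q\leq3p-3$, then $\TC(X\times S^n)=\TC(X)+1$ for all odd $n$.
\end{cor}

\begin{proof}
If $\TC(X)\geq3$, apply Theorem \ref{range}. Otherwise note that the zero-divisors of the two generators of $\tilde H^*(X;\Z/2)$ have a non-zero product. Hence $\TC(X)=2$ and $\TC(X\times S^n)\geq3$.
\end{proof}

In particular, the complex $S^6\cup e^{15}$ proposed at the end of \cite{GCV} is not a counterexample. Our last lower bound detects Hopf invariants without the extra suspension involved in $\wcat$.

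\begin{lem}\label{lower}
Let $P=S^a\times S^b$ with $a,b\geq2$ and $m=a+b-1$. Let $h:A\to S^m$ be a map and $W=P_h$. Let $N$ be a complex with pointed maps $u_i:N\to S^{n_i}$, $1\leq i\leq e$, such that $\dim N\leq d:=\sum n_i$. Define $u:N\to S^d$ by $u(y)=u_1(y)\wedge\dots\wedge u_e(y)$. If $h\wedge u:A\wedge N\to S^{m+d}$ is essential, then $\cat(W\times N)\geq e+2$.
\end{lem}

\begin{proof}
Let $D\to P$ be the external join of $\rho_{S^a}$ and $\rho_{S^b}$. This is the fibration associated with the inclusion of $K=S^a\vee S^b$, so it has a section $s$ over $K$. Its fibre $\Omega S^a\join\Omega S^b$ is a wedge of $S^m$ with higher spheres, and the restriction of $s$ to the boundary of the top cell generates $\pi_m$ of this fibre. Hence there is a map $\theta$ to $S^m$, defined on the pull-back of $D$ to the top cell, such that $\theta s$ has degree one on the boundary.

Let $E\to W\times N$ be the fibrewise join of the pull-backs of $D$ and of $\rho_{S^{n_1}},\dots,\rho_{S^{n_e}}$. Suppose that $\cat(W\times N)\leq e+1$. Using one categorical open set for each of the $e+2$ spheres, we get a section of $E$. The fibre of $E$ is $(a+b+d-2)$-connected and $\dim(K\times N)\leq a+b+d-2$. So all sections over $K\times N$ are vertically homotopic, and therefore $s$ itself extends to a section of $E$ over $W\times N$.

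On the pull-back of $E$ to $CA\times N$ define a map to $S^{m+d}$ by
$$t_0x+\sum_{i=1}^et_i\gamma_i\longmapsto\theta(x)\wedge\gamma_1(1-t_1/t)\wedge\dots\wedge\gamma_e(1-t_e/t),\qquad t=\max_{0\leq i\leq e}t_i.$$
Here $\gamma_i$ runs from $*$ to $u_i(y)$. The map is well defined: if $t_i=0$ with $i\geq1$, the $i$th factor is $u_i(y)$, and if $t_0=0$, some factor is the base point. Composing with the section, we see that $(x,y)\mapsto h(x)\wedge u(y)$ extends from $A\times N$ to $CA\times N$. So this map factors up to homotopy through the projection to $N$. Being trivial on $*\times N$, it is null-homotopic. Since $A\times N\to A\wedge N$ is faithful, $h\wedge u\simeq *$, a contradiction.
\end{proof}

\subsection{Upper bounds}

\begin{prop}\label{torus}
Let $\xi$, $\eta$ be fibrations over complexes $B$, $B'$. If $\secat(\eta)\leq l$, then $\secat(\xi\times\eta)\leq\secat(\xi\times\rho_{T^l})$.
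\end{prop}

\begin{proof}
Let $k=\secat(\xi\times\rho_{T^l})$. Cover $B\times T^l$ by open sets $O_0,\dots,O_k$ such that $\xi\times\rho_{T^l}$ has a section over the closure of each $O_i$. On this compact closure the projection to $T^l$ lifts to $\R^l$. Hence there is $R>0$ such that the preimage of each $O_i$ in $B\times\R^l$ is a disjoint union of open sheets whose projections to $\R^l$ have diameter at most $R$.

A partition of unity gives a map $\varphi$ from $B'$ to an $l$-simplex in $\R^l$ such that $\eta$ has a section over the preimage of the open star of each vertex. Dilate the simplex until each of its subsets of diameter at most $R$ lies in such a star. Now pull back the $O_i$ along
$$B\times B'\xrightarrow{\ \id\times\varphi\ }B\times\R^l\longrightarrow B\times T^l.$$
Both $\xi$ and $\eta$ have sections over the preimage of each sheet. Thus $\xi\times\eta$ has a section over the preimage of each $O_i$.
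\end{proof}

\begin{cor}\label{everyY}
For all complexes $X$ and $Y$ we have $\TC(X\times Y)\leq\TC(X\times T^l)$, where $l=\TC(Y)$. In particular, if $\TC(X\times S^1)=\TC(X)$, then $\TC(X\times Y)<\TC(X)+\TC(Y)$ for every non-contractible complex $Y$.
\end{cor}

\begin{proof}
Apply the proposition to $\pi_X$ and $\pi_Y$. For the second statement, use $\TC(X\times T^l)\leq\TC(X\times S^1)+l-1$ for $l\geq1$.
\end{proof}

To treat wedges we need motion planners with prescribed behaviour on the axes.

\begin{defin}
A complex $Y=K\cup CA$, with base point in $K$, is of \emph{class $(c,t,h)$} if $\pi_Y$ has a based $t$-section whose restrictions to $Y\times *$ and to $*\times Y$ are $c$-sections of type $h$.
\end{defin}

\begin{lem}\label{classes}
\begin{enumerate}
\item[(a)] If $P$ is a product of $c$ spheres and $h$ is a suspension, then $P_h$ is of class $(c,2c,h)$.
\item[(b)] If $Y$, $Y'$ are of classes $(c,t,h)$, $(c',t',h')$, then $Y\times Y'$ is of class $(c+c',t+t',h\join h')$.
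\item[(c)] For $p$ odd, $(S^p)^e$ is of class $(e,e,\id_{S^{pe-1}})$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $s$ be given by Lemma \ref{Ph} and let $\bar s$ be obtained from it by reversing paths. Concatenating the paths in $\mu(\bar s,s)$ gives a based $2c$-section which restricts to $\bar s$ and $s$ on the axes. Part (b) follows from Lemma \ref{types}(b). For (c) it then suffices to treat $S^p=*\cup CS^{p-1}$. Since $\TC(S^p)=1$ there is a $1$-section, which can be made based because the fibre of $J_1$ is connected. Its restrictions to the axes have type $\id$.
\end{proof}

\begin{prop}\label{wedge}
Let $Y$, $Z$ be of classes $(c,t,h)$, $(c',t',h')$. Put $k=c+c'$ and $X=Y\vee Z$, and suppose that $t,t'\leq k-1$.
\begin{enumerate}
\item[(a)] If $\Sigma^l(h\join h')\simeq *$ with $l\geq1$, then $\TC(X\times V)\leq k+l-1$ for every complex $V$ with $\TC(V)\leq l$.
\item[(b)] If $\Sigma^3(h\join h')\simeq *$, then $\TC(X\times S^3)\leq k$.
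\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau_Y$, $\tau_Z$ be sections as in the definition. We define a $k$-section $\tau$ of $\pi_X$ on the four blocks of $X\times X$. On $Y\times Y$ and $Z\times Z$ it is $\tau_Y$ and $\tau_Z$. At $(y,z)\in Y\times Z$ it is obtained by concatenating the paths in $\mu(\tau_Y(y,*),\tau_Z(*,z))$, and it is defined symmetrically on $Z\times Y$. Since $\tau_Y$ and $\tau_Z$ are based, these definitions agree on the overlaps. By Lemma \ref{types}(b), $\tau$ has types $h\join h'$ and $h'\join h$ on the two mixed blocks.

Let $\eta$ be a fibration over a mapping cone $B'$ with an $l$-section $s$ of type $g$, and suppose that $h\join h'\join g\simeq *$. Then $\mu(\tau,s)$ is a $(k+l)$-section of $\pi_X\times\eta$. As $t,t'\leq k-1$, it is a $(k+l-1)$-section outside the open cones of $Y\times Z\times B'$ and $Z\times Y\times B'$. Each of these open cones is disjoint from the other blocks. By Lemma \ref{types}(b) and (c), we can redefine the section on them so as to obtain a $(k+l-1)$-section. Hence $\secat(\pi_X\times\eta)\leq k+l-1$.

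For (a), take $\eta=\rho_{T^l}$, which has an $l$-section of type $\id_{S^{l-1}}$, and apply Proposition \ref{torus} to $\pi_X$ and $\pi_V$. For (b), take $\eta=\rho_{S^3}$, which has a $1$-section of type $\id_{S^2}$. Since $S^3$ is a group, $\pi_{S^3}$ is equivalent to a pull-back of $\rho_{S^3}$.
\end{proof}

\section{Counterexamples}

We write $w_M\in\pi_{2M-1}(S^M)$ for the Whitehead square of the identity. It satisfies $\Sigma w_M=0$, and $w_M\neq0$ for $M\neq1,3,7$ \cite{Adams}. By a theorem of James \cite{James}, $w_M$ is an $r$-fold suspension if $S^M$ admits $r$ linearly independent vector fields. Recall that $S^M$ admits $8\alpha+2^\beta-1$ such fields if $2^{4\alpha+\beta}$ divides $M+1$ and $0\leq\beta\leq3$.

\subsection{Odd dimensional case}

\begin{prop}\label{model}
Let $p$ be odd, $e\geq3$, $a,b\geq2$ and $m=a+b-1$. Let $h:A\to S^m$ be a suspension such that $\Sigma^{pe}h$ is essential and $\Sigma^{pe+1}h\simeq *$. Then
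$$X=(S^a\times S^b)_h\vee(S^p)^e$$
satisfies $\TC(X\times S^n)=\TC(X)=e+2$ for all odd $n$.
\end{prop}

\begin{proof}
The summands are of classes $(2,4,h)$ and $(e,e,\id_{S^{pe-1}})$. Proposition \ref{wedge}(a) with $l=1$ gives $\TC(X)\leq\TC(X\times S^n)\leq e+2$. Let $u:(S^p)^e\to S^{pe}$ be the collapse. Then $h\wedge u=\Sigma^{pe}h\circ(\id_A\wedge u)$ is essential, because $\id_A\wedge u$ is faithful. Lemmas \ref{retract} and \ref{lower} give $\TC(X)\geq e+2$.
\end{proof}

\begin{thm}\label{odd}
For every $p\geq1$ there is a $(p-1)$-connected finite complex $X$ such that $\TC(X\times S^n)=\TC(X)=5$ for all odd $n$.
\end{thm}

\begin{proof}
We may assume that $p$ is odd and at least $3$. Choose $M=2^s-1$ so large that $w_M$ is a non-zero $(3p+1)$-fold suspension and $m=M-3p\geq2p-1$. Then $w_M=\Sigma^{3p}h$ for a suspension $h$ with target $S^m$. Apply Proposition \ref{model} with $e=3$ and $a,b\geq p$.
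\end{proof}

\begin{ex}{\rm
The sphere $S^{15}$ admits eight independent vector fields, so $w_{15}=\Sigma^3h$ for a suspension $h\in\pi_{26}(S^{12})$. Hence
$$X=\big((S^6\vee S^7)\cup_{[\iota_6,\iota_7]\circ h}e^{27}\big)\vee T^3$$
satisfies $\TC(X\times S^n)=\TC(X)=5$ for all odd $n$.}
\end{ex}

\subsection{Even dimensional case}

We now add a factor which makes even spheres behave like odd ones, by the mechanism found in \cite{GGV}. Let $g:\Sigma\R P^2\to S^3$ be the suspension of the collapse onto the top cell. Its composite with a map of degree two on $S^3$ is null-homotopic. Put
$$U=(T^4)_g,\qquad V=U\vee U.$$
The complex $U$ has dimension $4$, and $U\to T^4\to S^4$ is non-zero on $H^4(-;\Z/2)$.

\begin{lem}\label{V}
$\TC(V\times S^n)\leq9$ for all $n\geq1$.
\end{lem}

\begin{proof}
By Lemma \ref{Ph}, $\rho_V$ has a based $4$-section $s$ which has type $g$ on each summand. Concatenation in $\mu(\bar s,s)$ gives an $8$-section $\tau$ of $\pi_V$ which has type $g\join g$ on each of the four blocks $U\times U$. This settles the case of odd $n$.

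Let $n$ be even. The fibre of $J_1(\pi_{S^n})$ is $(2n-2)$-connected with $\pi_{2n-1}\cong\Z$, so there is a $1$-section over $S^n\vee S^n$. The obstruction to extending it over the top cell of $S^n\times S^n$ is the cup square of the basic zero-divisor \cite{Sch}, which is twice a generator. By Lemma \ref{types}(a), $\pi_{S^n}$ has a $2$-section $s'$ whose type is the map $\mathbf 2:S^{2n-1}\to S^{2n-1}$ of degree two. Then $\mu(\tau,s')$ is a $9$-section outside four disjoint open cones, on each of which it has type $g\join g\join\mathbf 2\simeq *$. Apply Lemma \ref{types}(c).
\end{proof}

\begin{thm}\label{all}
There is a finite complex $X$ such that
$$\TC(X\times S^n)=\TC(X)=13\qquad\mbox{for all } n\geq1.$$
Moreover, $\TC(X\times Y)<\TC(X)+\TC(Y)$ for every non-contractible complex $Y$.
\end{thm}

\begin{proof}
Let $M=383=3\cdot2^7-1$. The sphere $S^M$ admits $15$ independent vector fields, so $w_M=\Sigma^{11}h$ for a suspension $h:S^{754}\to S^{372}$. Put
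$$W=(S^{186}\times S^{187})_h,\qquad X=(W\vee T^3)\times V.$$
The complexes $W$ and $T^3$ are of classes $(2,4,h)$ and $(3,3,\id_{S^2})$, and $\Sigma^9(h\join\id_{S^2})=\Sigma w_M=0$. Proposition \ref{wedge}(a) with $l=9$, together with Lemma \ref{V}, gives
$$\TC(X)\leq\TC(X\times S^n)\leq5+9-1=13.$$

For the lower bound, apply Lemma \ref{retract} to $W\times U$ and $T^3\times U$, using a different summand of $V$ in each. We get $\TC(X)\geq\cat(W\times N)$, where $N=T^3\times U\times U$. The complex $N$ has dimension $11$ and maps to $T^{11}$, and the resulting map $u:N\to S^{11}$ is non-zero on $H^{11}(-;\Z/2)$. By Lemma \ref{lower}, it remains to show that $h\wedge u=w_M\circ v$ is essential, where
$$v=\Sigma^{754}u:L=\Sigma^{754}N\to S^{2M-1}.$$
We use the classical detection of $w_M$ by an Adem relation (compare \cite{BP}).

Suppose that $w_Mv\simeq *$. A null-homotopy and the cone on $v$ define a map $\Sigma L\to S^M\cup_{w_M}e^{2M}\subset\Omega S^{M+1}$ whose composite with the collapse to $S^{2M}$ is $\pm\Sigma v$. Its adjoint $f:\Sigma^2L\to S^{M+1}$ therefore has James--Hopf invariant $\pm\Sigma^2v$. By \cite{BS}, the reduced diagonal of the mapping cone $C_f$ is, up to sign, the composite of the collapse $C_f\to\Sigma^3L$, the suspended James--Hopf invariant, and the inclusion $S^{M+1}\wedge S^{M+1}\subset C_f\wedge C_f$. Hence the generator $\iota$ of $H^{384}(C_f;\Z/2)$ satisfies $\Sq^{384}\iota=\iota^2\neq0$.

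On the other hand, $\binom{255}{128}$ is odd, so the Adem relation for $\Sq^{128}\Sq^{256}$ has the form
$$\Sq^{384}=\Sq^{128}\Sq^{256}+\sum_{c=1}^{64}\varepsilon_c\Sq^{384-c}\Sq^c.$$
The complex $C_f$ has no cells in dimensions strictly between $384$ and $758$. So $\Sq^c\iota=0$ for $1\leq c\leq256$, and $\Sq^{384}\iota=0$. This contradiction proves that $\TC(X)\geq13$. The last statement follows from Corollary \ref{everyY}.
\end{proof}

\subsection{Optimality of the dimension bounds}

To obtain counterexamples of the least possible dimension, we split the unstable map into two factors, one for each wedge summand.

\begin{lem}\label{hz}
Let $M=2^s+3$ with $s\geq4$. There are suspensions $h:A\to S^7$ and $z:S^{16}\to S^9$, where $A$ is a complex of dimension $M-1$, such that
$$f=\Sigma^{M-16}(h\wedge z):\Sigma^MA\to S^M$$
is essential and $\Sigma f\simeq *$.
\end{lem}

\begin{proof}
Cohomology has coefficients in $\Z/2$. Let $Q=\Sigma^2\mathbb HP^{2^{s-2}}$, which has dimension $M-1$, and let $\Phi$ be the homotopy fibre of the inclusion $S^6\to Q$. It is $8$-connected and of finite type. Let $A_0$ be the $(M-2)$-skeleton of a minimal CW model of $\Phi$, let $h_0:A_0\to S^6$ be the canonical map, and put $h=\Sigma h_0$ and $A=\Sigma A_0$.

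The evaluation $\Sigma\Omega Q\to Q$ factors through $S^6\cup C\Phi\to Q$, and it has a homotopy section because $Q$ is a suspension. By cellular approximation, $S^6\cup CA_0\to Q$ has a homotopy section. So, for $C=S^7\cup_hCA$, we have a map $C\to\Sigma Q$ which extends the inclusion of $S^7$ and is injective in cohomology. The group $H^7(C)\cong\Z/2$ is generated by the image $x$ of $\Sigma^3y$, where $y$ generates $H^4(\mathbb HP^{2^{s-2}})$. Therefore
\begin{equation}\label{sq}
\Sq^{2^{s-1}}\cdots\Sq^8\Sq^4x\neq0\quad\mbox{in } H^M(C),
\end{equation}
since this class is the image of $\Sigma^3y^{2^{s-2}}$. In particular $\dim A=M-1$.

By Bott periodicity $\Omega^3O\simeq\Z\times BSp$. So the tautological quaternionic line bundle gives a map $\Sigma Q\to SO$ which restricts to a generator of $\pi_7(SO)$. The $J$-homomorphism turns it into a stable map $\Sigma Q\to S^0$ whose restriction to $S^7$ is detected by $\Sq^8$. Let $z\in\pi_{16}(S^9)$ represent this restriction; it is a suspension by Freudenthal's theorem. Up to permutations of coordinates, $f=\Sigma^{M-9}z\circ\Sigma^Mh$. As $z$ extends stably over $C$, the map $f$ is stably trivial. Since $\dim\Sigma^{M+1}A=2M$, the map $\Sigma f$ is in the stable range, and so $\Sigma f\simeq *$.

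Suppose that $f\simeq *$. Then $\Sigma^{M-9}z$ extends to a map $\Sigma^MC\to S^M$. Let $\iota$ be the generator of $H^M$ of the mapping cone of this extension. For $i>0$, the class $\Sq^i\iota$ corresponds under suspension to a class $v_i\in\tilde H^{i-1}(C)$, and $v_8=x$. Apply to $\iota$ the Adem relation
$$\Sq^a\Sq^b=\sum_{0\leq c\leq a/2}\binom{b-c-1}{a-2c}\Sq^{a+b-c}\Sq^c\qquad(0<a<2b).$$
The terms with $c>0$ vanish, because $a+b-c$ exceeds the degree of $v_c$. Thus $\Sq^av_b=\binom{b-1}{a}v_{a+b}$. For $r\geq2$ the coefficient $\binom{2^r+3}{2^r}$ is odd, so $v_{2^{r+1}+4}=\Sq^{2^r}v_{2^r+4}$. By induction, $v_{M+1}$ is the non-zero class (\ref{sq}). But $\Sq^{M+1}\iota=0$, since $\iota$ has degree $M$.
\end{proof}

\begin{thm}\label{sharp}
Let $M=2^s+3$ with $s\geq4$.
\begin{enumerate}
\item[(a)] There is a finite complex $X$ with $\dim X=M$ and $\TC(X\times S^n)=\TC(X)=M+1$ for all odd $n$.
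\item[(b)] There is a finite complex $X$ with $\dim X=\wTC(X)=\TC(X)=\TC(X\times S^3)=M$.
\item[(c)] For every odd $p$ there are $(p-1)$-connected finite complexes $X$, with $k=\TC(X)$ arbitrarily large, such that $\dim X\leq pk+\max\{30,4p-4\}$ and $\TC(X\times S^n)=k$ for all odd $n$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $h$, $z$ and $f$ from Lemma \ref{hz}. The complex $Y=(T^8)_h$ has dimension $M$ and is of class $(8,16,h)$. The complex $Z=(T^{10})_z$ has dimension $17$.

We claim that $Z$ is of class $(10,14,z)$. By \cite[Theorem 3 and the subsequent inequality]{FGLO}, a complex of dimension $d$ with fundamental group $\pi$ and $r$-connected universal cover has topological complexity at most $\TC(K(\pi,1))+\lceil(2d-r)/(r+1)\rceil$. Here $\pi=\Z^{10}$ and $r=8$, so $\pi_Z$ has a $13$-section $\tau$. Lemma \ref{Ph} gives a based $10$-section $\tau'$ over the union $Z\vee Z$ of the axes, of type $z$ on each axis. The fibre of $J_{13}$ is $12$-connected, so $\tau$ and $\tau'$ are vertically homotopic over the $9$-skeleton of $Z\vee Z$. Only two cells remain. Applying (E) to their products with $[0,1]$, we see that $\tau$ and $\tau'$ are homotopic as $14$-sections over $Z\vee Z$. The claim follows by homotopy extension.

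For $j\geq1$ put $X_j=Y\vee(Z\times T^j)$. The second summand is of class $(10+j,14+j,\Sigma^jz)$. So Proposition \ref{wedge} applies with $k=18+j$, and the relevant join is $\Sigma^{j+1}(h\wedge z)$. Let $e=M-17\geq2$. Since $\Sigma f\simeq *$, we obtain
$$\TC(X_e\times S^n)\leq M+1\quad(n\mbox{ odd}),\qquad\TC(X_{e-1}\times S^3)\leq M.$$
Both $X_e$ and $X_{e-1}$ have dimension $M$.

For the lower bounds, let $B=Y\times Z\times T^{e-1}$ and consider the composite
$$u:B\to T^8\times T^{10}\times T^{e-1}=T^M\to S^M.$$
It is the faithful collapse $B\to\Sigma A\wedge S^{17}\wedge S^{e-1}$ followed by $\Sigma h\wedge\Sigma z\wedge\id$, and the latter map is $f$ up to permutations of coordinates. So $u$ is essential. As $u$ factors through the reduced diagonal $B\to B^{\wedge M}$, we have $\wcat(B)\geq M$. Lemma \ref{retract} and Theorem \ref{circle} give
$$\TC(X_e)\geq\cat(B\times S^1)\geq M+1,$$
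which proves (a).

Each of the $M$ coordinates of $B\to T^M$ comes from one summand of $X_{e-1}$. Extend it trivially to a map $a_i:X_{e-1}\to S^1$. The maps $(x,x')\mapsto a_i(x)^{-1}a_i(x')$ are trivial on the diagonal, so they factor through the cofibre of $\pi_{X_{e-1}}$. Their pointwise smash product restricts on $B\subset X_{e-1}\times X_{e-1}$ to $u$, up to a homeomorphism of $S^M$. Hence $\wTC(X_{e-1})\geq M$, which proves (b).

For (c), let $m_0=\max\{16,2p-1\}$ and choose $m\equiv M\pmod p$ with $m_0\leq m<m_0+p$. Write $M-m=pe'$; we have $e'\geq3$ for large $s$. Apply Proposition \ref{model} to the suspension $\Sigma^{m-16}(h\wedge z):\Sigma^mA\to S^m$, with $e'$ spheres and $a,b\geq\max\{2,p\}$. The resulting complex has $k=e'+2$ and dimension $M+m=pk+2(m-p)\leq pk+2(m_0-1)$.
\end{proof}

\begin{rem}{\rm
For $p=1$, part (a) shows that the bound $pk-2$ in Theorem \ref{range} cannot be raised. Part (b) shows the same for the bound $pk-1$ in (\ref{hyp}), and also that Theorem \ref{circle} does not extend to $S^3$. We have not determined the exact bounds for $p\geq2$, and we do not know whether the complex of Theorem \ref{all} can be chosen simply connected. All the Hopf invariants responsible for our counterexamples are torsion, so they say nothing about the rational form of the conjecture.}
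\end{rem}

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams. On the non-existence of elements of Hopf invariant one. \textit{Ann. of Math.} \textbf{72} (1960), 20--104.

\bibitem{BH} I. Berstein and P. J. Hilton. Category and generalized Hopf invariants. \textit{Illinois J. Math.} \textbf{4} (1960), 437--451.

\bibitem{BS} J. M. Boardman and B. Steer. On Hopf invariants. \textit{Comment. Math. Helv.} \textbf{42} (1967), 180--221.

\bibitem{BP} E. H. Brown and F. P. Peterson. Whitehead products and cohomology operations. \textit{Quart. J. Math. Oxford} \textbf{15} (1964), 116--120.

\bibitem{Car} J. G. Carrasquel-Vera. The Ganea conjecture for rational approximations of sectional category. \textit{J. Pure Appl. Algebra} \textbf{220} (2016), 1310--1315.

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea and D. Tanr\'e. \textit{Lusternik--Schnirelmann category}. Math. Surveys and Monographs \textbf{103}, AMS, 2003.

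\bibitem{Dr} A. Dranishnikov. On topological complexity and LS-category. arXiv:1207.7309.

\bibitem{DS} A. Dranishnikov and R. Sadykov. The topological complexity of the free product. arXiv:1710.04711.

\bibitem{Far} M. Farber. Topological complexity of motion planning. \textit{Discrete Comput. Geom.} \textbf{29} (2003), 211--221.

\bibitem{FGLO} M. Farber, M. Grant, G. Lupton and J. Oprea. An upper bound for topological complexity. \textit{Topology Appl.} \textbf{255} (2019), 109--125; arXiv:1807.03994.

\bibitem{FSV} L. Fern\'andez Su\'arez and L. Vandembroucq. Q-topological complexity. arXiv:1701.05845.

\bibitem{Ganea} T. Ganea. Some problems on numerical homotopy invariants. \textit{Lecture Notes in Math.} \textbf{249} (1971), 23--30.

\bibitem{Weaksecat} J. M. Garc\'{\i}a-Calcines and L. Vandembroucq. Weak sectional category. \textit{J. London Math. Soc.} \textbf{82} (2010), 621--642.

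\bibitem{GCV} J. M. Garc\'{\i}a-Calcines and L. Vandembroucq. A study of the Ganea conjecture for topological complexity by using weak topological complexity. arXiv:2307.12965.

\bibitem{GGV} J. Gonz\'alez, M. Grant and L. Vandembroucq. Hopf invariants for sectional category with applications to topological robotics. \textit{Q. J. Math.} \textbf{70} (2019), 1209--1252.

\bibitem{Iwase} N. Iwase. Ganea's conjecture on Lusternik--Schnirelmann category. \textit{Bull. London Math. Soc.} \textbf{30} (1998), 623--634.

\bibitem{ISS} N. Iwase, D. Stanley and J. Strom. Implications of the Ganea condition. \textit{Algebr. Geom. Topol.} \textbf{4} (2004), 829--839.

\bibitem{James} I. M. James. Whitehead products and vector-fields on spheres. \textit{Proc. Cambridge Philos. Soc.} \textbf{53} (1957), 817--820.

\bibitem{JMP} B. Jessup, A. Murillo and P.-E. Parent. Rational topological complexity. \textit{Algebr. Geom. Topol.} \textbf{12} (2012), 1789--1801.

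\bibitem{Sch} A. Schwarz. The genus of a fiber space. \textit{A.M.S. Transl.} \textbf{55} (1966), 49--140.

\bibitem{Qcat} L. Vandembroucq. Fibrewise suspension and Lusternik--Schnirelmann category. \textit{Topology} \textbf{41} (2002), 1239--1258.

\end{thebibliography}

\end{document}
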